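\documentclass[english,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}

\newcommand{\CLM}{C_{\mathrm{LM}}}
\newcommand{\CSC}{C_{\mathrm{SC}}}
\newcommand{\CM}{C_{\mathrm{M}}}
\newcommand{\LM}{I_{\mathrm{LM}}}
\newcommand{\kLM}{\kappa_{\mathrm{LM}}}
\newcommand{\AG}{A_{\mathrm{G}}}
\newcommand{\Pt}{\widetilde{P}}
\newcommand{\sbar}{\overline{\sigma}}
\newcommand{\xv}{\boldsymbol{x}}
\newcommand{\yv}{\boldsymbol{y}}
\newcommand{\uv}{\boldsymbol{u}}
\newcommand{\wv}{\boldsymbol{w}}
\newcommand{\Xv}{\boldsymbol{X}}
\newcommand{\Yv}{\boldsymbol{Y}}
\newcommand{\Zv}{\boldsymbol{Z}}
\newcommand{\Nv}{\boldsymbol{N}}
\newcommand{\Gv}{\boldsymbol{G}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\defeq}{\triangleq}
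\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}

\title{An Unbounded Gap to the LM Rate and a Low-Rate \\ Converse for Binary-Input Mismatched Decoding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The LM rate was once reported to be the mismatched capacity of every
binary-input discrete memoryless channel. This was refuted by a numerical
example with a gap of less than one percent. We show that the ratio of the
capacity to the LM rate is in fact unbounded, already for one fixed channel
with three outputs. We then determine when the LM rate is correct at low
rates. As the mean gap $\mu$ of the metric tends to zero, the capacity divided
by $\mu^2$ converges to a limit that depends only on the two conditional
variances of the metric, and the LM rate attains this limit if and only if the
variances are equal. Finally, we show that exact optimality of the LM rate for
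symmetric channels would imply that the Gilbert--Varshamov bound is tight for
binary codes.
\end{abstract}

\section{Introduction}

In mismatched decoding, the code may be designed freely but the decoding rule
is fixed in advance \cite{Hui,CK,CN,Merhav,Survey}. For twenty years the
binary-input case was thought to be solved, since Balakirsky \cite{Bal} had
reported a converse matching the LM rate. Scarlett, Somekh-Baruch, Martinez and
Guill\'en i F\`abregas \cite{CE} refuted this converse with a computer-assisted
example in which superposition coding gains about $0.8\%$, and Scarlett
\cite{Diag} has recently located the faulty steps of the original proof. The
example leaves open whether the LM rate is at least a good approximation to the
capacity. Moreover, \cite{CE} asks for a purely theoretical counter-example,
and for conditions under which the converse survives. We show, without
numerical computation, that the LM rate can be an arbitrarily small fraction of
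the capacity. We also give a necessary and sufficient condition for it to be
tight to first order at low rates.

The setup is as follows. A discrete memoryless channel (DMC) $W$ has input
alphabet $\{0,1\}$ and a finite output alphabet. A codeword $\Xv$ is drawn
uniformly from a codebook $\Cc$ with $M$ codewords of length $n$, and is sent
over $W$. Given the output $\yv$, the decoder selects the codeword $\xv$
maximizing $\prod_{i=1}^n q(x_i,y_i)$, where $q>0$ is a given decoding metric.
Ties count as errors. A rate $R$ is achievable if, for each $\delta>0$, there
are codebooks with $M\ge e^{n(R-\delta)}$ whose error probability tends to zero
as $n\to\infty$. The supremum of such rates is the mismatched capacity $\CM$.

We call a sequence of codebooks \emph{reliable} if each has constant Hamming
weight and the maximal error probability tends to zero. Discarding the worse
half of the codewords and keeping the most common weight shows that reliable
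sequences exist at every rate below $\CM$.

\subsection{Notation}

Logarithms are natural, $H_2$ is the binary entropy function,
$\langle\cdot,\cdot\rangle$ is the standard inner product, and $d(\cdot,\cdot)$
is the Hamming distance. The decoder maximizes $\sum_i x_i\Delta(y_i)$, where
$\Delta(y)\defeq\log\frac{q(1,y)}{q(0,y)}$. We define the mean gap, the
conditional variances and the range of the metric by
\begin{equation}
\mu\defeq\EE[\Delta(Y)|X=1]-\EE[\Delta(Y)|X=0],\qquad
v_x\defeq\Var[\Delta(Y)|X=x],\qquad
B\defeq\max_y\Delta(y)-\min_y\Delta(y).
\end{equation}
Exchanging the two inputs does not change $\mu$ or $B$, so we assume that
$v_0\le v_1$.

Adding a constant to $\Delta$ has no effect on constant-weight codes, and hence
none on $\CM$. Outside Theorem \ref{thm:GV} and its proof, we therefore
identify the output $y$ with the real number $\Delta(y)-\EE[\Delta(Y)|X=0]$. The
decoder then maximizes $\langle\xv,\yv\rangle$, and
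\begin{equation}
\EE[Y|X=x]=\mu x,\qquad |Y|\le B,\qquad |Y-\mu X|\le B. \label{eq:normal}
\end{equation}
We write $\EE_p$ for expectation when $\PP[X=1]=p$. A pair $(W,q)$ is
\emph{symmetric} if the law of $\Delta(Y)$ given $X=0$ is the law of
$-\Delta(Y)$ given $X=1$.

\subsection{Achievability}

Let $Q$ be an input distribution and let $P=Q\times W$. The LM rate
\cite{Hui,CK} and its dual form \cite{Merhav} are
\begin{align}
\LM(Q)&=\min_{\substack{\Pt_{XY}\,:\,\Pt_X=Q,\ \Pt_Y=P_Y\\
\EE_{\Pt}[\log q]\ge\EE_P[\log q]}} I_{\Pt}(X;Y) \label{eq:primal}\\
&=\sup_{s\ge0,\,a(\cdot)}\EE_P\bigg[\log\frac{q(X,Y)^s e^{a(X)}}
{\sum_{\bar x}Q(\bar x)q(\bar x,Y)^s e^{a(\bar x)}}\bigg], \label{eq:dual}
\end{align}
and $\CLM\defeq\max_Q\LM(Q)$. Applying these formulas to blocks of $k$ symbols
and dividing by $k$ gives an achievable rate $\CLM^{(k)}$ \cite{CN}. In
particular, taking $Q$ uniform on a set $\Cc\subseteq\{0,1\}^n$ of size $M$
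gives, for every $s\ge0$,
\begin{equation}
n\CM\ge\log M-\EE\bigg[\log\sum_{\xv'\in\Cc}e^{s\langle\xv'-\Xv,\Yv\rangle}\bigg].
\label{eq:block}
\end{equation}

Superposition coding \cite{SMG,SB15} with a distribution $Q_{UX}$ achieves
$R_0+R_1$ for all non-negative $(R_0,R_1)$ such that
\begin{gather}
R_1\le\min_{\Pt\,:\,\Pt_{UY}=P_{UY}} I_{\Pt}(X;Y|U), \label{eq:SC1}\\
R_0\le\min_{\Pt\,:\,\Pt_{Y}=P_{Y}} I_{\Pt}(U;Y)+\big[I_{\Pt}(X;Y|U)-R_1\big]^+ .
\label{eq:SC0}
\end{gather}
Here $P=Q_{UX}\times W$, and both minimizations are also subject to
$\Pt_{UX}=Q_{UX}$ and $\EE_{\Pt}[\log q]\ge\EE_P[\log q]$. We write $\CSC$ for
the optimized rate and $\CSC^{(k)}$ for its $k$-letter version. These rates are
at least as high as Lapidoth's parallel coding rates \cite{LapMAC,SMG}. The
example of \cite{CE} has $\CLM\le0.136900$ and $\CSC^{(2)}\ge0.137998$.

\subsection{Converse}

Csisz\'ar and Narayan \cite{CN} characterized when $\CM>0$; in our setting the
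condition is $\mu>0$. They also found $\CM$ for binary-input binary-output
channels, and conjectured that $\CLM^{(k)}\to\CM$ in general. The analogous
statement for stochastic decoders is proved in \cite{MG}. Single-letter upper
bounds on $\CM$ were given by Asadi Kangarshahi and Guill\'en i F\`abregas
\cite{KG} and by Somekh-Baruch \cite{SB22a,SB22b}. They compare the decoder with
an auxiliary receiver, and do not meet the achievable rates in general.

Two earlier results are close in spirit to our converse. Ganti, Lapidoth and
Telatar \cite{GLT} studied the mismatched capacity per unit cost, which is a
different low-rate limit. Lapidoth \cite{LapNN} showed that the rate of
nearest-neighbor decoding depends on the noise only through its power when the
codebook is a random Gaussian one. Our second theorem gives a dependence on
second moments alone for the best codebook.

\section{The Main Results}

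Our first result shows that the LM rate does not approximate the capacity to
within any constant factor. It is proved in Section \ref{sec:gap}.

\begin{thm} \label{thm:gap}
Consider the channel and metric with matrices
\begin{equation}
\boldsymbol{W}=\begin{bmatrix}1&0&0\\0&\frac12&\frac12\end{bmatrix},\qquad
\boldsymbol{q}=\begin{bmatrix}1&1&1\\1&e^{\mu+1}&e^{\mu-1}\end{bmatrix}.
\label{eq:example}
\end{equation}
For every $k\ge1$ and $0<\mu\le\frac{1}{2k}$, we have
\begin{equation}
\CLM^{(k)}\le2k\mu^2,\qquad \CSC^{(k)}\le4k\mu^2, \label{eq:gapUB}
\end{equation}
whereas
\begin{equation}
\liminf_{\mu\to0}\frac{\CM}{\mu^2\log(1/\mu)}\ge\frac18. \label{eq:gapLB}
\end{equation}
Consequently, $\CM/\CLM^{(k)}$ and $\CM/\CSC^{(k)}$ tend to infinity for every
fixed $k$.
\end{thm}

Our second result, proved in Section \ref{sec:low}, concerns general
binary-input channels near the boundary $\mu=0$ at which the capacity vanishes.
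Given $0<\sigma_0\le\sigma_1$, a \emph{low-rate sequence} with parameters
$(\sigma_0,\sigma_1)$ is a sequence of pairs $(W,q)$, with arbitrary finite
output alphabets, along which $B$ is bounded, $0<\mu\to0$, and
$v_x\to\sigma_x^2$ for $x=0,1$.

\begin{thm} \label{thm:low}
There is a function $\kappa$ such that, along every low-rate sequence with
parameters $(\sigma_0,\sigma_1)$,
\begin{equation}
\frac{\CM}{\mu^2}\to\kappa(\sigma_0,\sigma_1),\qquad
\frac{\CLM}{\mu^2}\to\kLM\defeq\frac{1}{2(\sigma_0+\sigma_1)^2}. \label{eq:limits}
\end{equation}
Defining $f_*(u)\defeq u/\sqrt{(1-u)\sigma_0^2+u\sigma_1^2}$, we have
\begin{equation}
\max_{p\in[0,1]}\frac{1-p}{2}\int_0^p f_*'(u)^2\,du
\;\le\;\kappa(\sigma_0,\sigma_1)\;\le\;
\frac{1}{2\sigma_0(\sqrt{\sigma_0}+\sqrt{\sigma_1})^2}. \label{eq:kappa}
\end{equation}
Consequently, $\CM/\CLM\to1$ if and only if $\sigma_0=\sigma_1$, in which case
$\kappa=1/(8\sigma_0^2)$. Moreover,
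\begin{equation}
\frac{\kappa(\sigma_0,\sigma_1)}{\kLM}\ge\frac18\log\frac{\sigma_1^2}{2\sigma_0^2}.
\label{eq:ratio}
\end{equation}
\end{thm}

Symmetric pairs have $v_0=v_1$, so Theorem \ref{thm:low} gives their capacity to
first order. One might hope to prove $\CM=\CLM$ exactly for such pairs. Our
third result, proved in Section \ref{sec:GV}, shows what this would entail. Let
$R_2(\delta)$ be the limit superior of the highest rate of a length-$n$ binary
code with minimum distance at least $\delta n$.

\begin{thm} \label{thm:GV}
Fix $0<\delta<\delta'<\frac12$. For $0<\epsilon<\frac{\delta}{2}$, define
$\lambda$ by $\epsilon(1+\lambda)=\delta$. Consider the symmetric pair with
$\Delta(y)=y$ and $Y=(2X-1)Z$, where $Z$ is independent of $X$, equals $1$ with
probability $1-\epsilon$, and equals $-\lambda$ otherwise. Then
\begin{equation}
\CM\ge R_2(\delta')\ \text{ for every }\epsilon,\qquad\quad
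\limsup_{\epsilon\to0}\CLM\le\log2-H_2(\delta). \label{eq:GV}
\end{equation}
Consequently, if $\CM\le K_0\CLM$ for all symmetric pairs with four outputs,
then $R_2(\delta)\le K_0(\log2-H_2(\delta))$ for all $\delta\in(0,\frac12)$.
\end{thm}

With $K_0=1$, the conclusion is that the Gilbert--Varshamov bound is tight,
which is a long-standing open problem (see \cite{AG} for a recent account). To
our knowledge it is not known for any finite $K_0$; the bound of \cite{MRRW}
loses a factor of order $\log\frac{1}{1-2\delta}$ as $\delta\to\frac12$.

We comment on these results before proving them.

\paragraph*{Origin of the Gap}

In \eqref{eq:example}, only the transmitted ones are noisy. In a random code
whose ones have density $p$, a wrong codeword loses about $\mu p$ per symbol in
the mean, with a variance of about $p^2$. This supports a rate of order $\mu^2$
for every $p$ between $\mu$ and a constant. We use all of these scales at once.
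Each codeword is a union of layers of ones whose densities decrease
geometrically, and each layer carries a rate of order $\mu^2$. Against
transmitted ones of density $p$, a wrong layer of density $p'\le p$ gains only
about $\mu\sqrt{pp'}$. These gains form a geometric series, while the rates add
up over order $\log(1/\mu)$ layers.

\paragraph*{Relation to the Earlier Example}

The cloud centers of \cite{CE} also fix a subset of the ones, there in pairs,
and our code can be viewed as a many-layer version of that construction. The
example of \cite{CE} has $\sqrt{v_0}\approx0.12$ and $\sqrt{v_1}\approx0.30$,
which is consistent with the mechanism above. The zeros in \eqref{eq:example}
are not essential. Replacing the rows of $\boldsymbol{W}$ by
$(1-2\epsilon,\epsilon,\epsilon)$ and
$(\epsilon,\frac{1-\epsilon}{2},\frac{1-\epsilon}{2})$ gives
$\sigma_0^2=2\epsilon$ and $\sigma_1^2=1-\epsilon$, so \eqref{eq:ratio} yields
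arbitrarily large ratios for strictly positive channels.

\paragraph*{Proof Techniques}

Lemma \ref{lem:tree} extends the dual superposition bound of \cite{SMG} to many
layers, using the nested exponential moments familiar from the generalized
random energy model \cite{DG}. Lemma \ref{lem:local} uses an auxiliary output in
the manner of \cite{SB22a,SB22b}. We need it only to within a constant factor,
but in a form that controls every subcode in terms of its own variance. The
sharp constant then comes from Lindeberg's replacement method \cite{Chat,KM} and
the I-MMSE relation \cite{GSV}.

\section{Establishing Theorem \ref{thm:gap}} \label{sec:gap}

\subsection{Auxiliary Lemmas}

The lemmas of this subsection hold for any binary-input pair with $\mu>0$. Fix
$1>p_0>p_1>\dots>p_L=0$, and define
\begin{equation}
\theta_\ell\defeq\frac{p_{\ell-1}-p_\ell}{1-p_\ell},\qquad\text{so that}\qquad
1-p_{\ell-1}=(1-\theta_\ell)(1-p_\ell). \label{eq:theta}
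\end{equation}
Given $j\in\{0,\dots,L-1\}$ and parameters $0<s_{j+1}\le\dots\le s_L$, set
$\Lambda_L(y)\defeq0$ and
\begin{equation}
\Lambda_{\ell-1}(y)\defeq\frac{1}{s_\ell}\log\Big(\theta_\ell e^{s_\ell y}
+(1-\theta_\ell)e^{s_\ell\Lambda_\ell(y)}\Big),\qquad \ell=L,\dots,j+1.
\label{eq:Lambda}
\end{equation}
The next two lemmas are proved in the appendices.

\begin{lem} \label{lem:tree}
Let $R_1,\dots,R_L>0$. Suppose that for each $j\in\{0,\dots,L-1\}$ there are
parameters $0<s_{j+1}\le\dots\le s_L$, possibly depending on $j$, such that
\begin{equation}
\frac{1-p_j}{1-p_0}\sum_{\ell>j}\frac{R_\ell}{s_\ell}+\EE_{p_j}[\Lambda_j(Y)]<\mu p_j.
\label{eq:treecond}
\end{equation}
Then $R_1+\dots+R_L$ is achievable. If $L=1$, then moreover $R_1\le\CLM$.
\end{lem}

\begin{lem} \label{lem:taylor}
For every real $y$,
\begin{equation}
\Lambda_j(y)\le p_jy+\frac12e^{3s_L|y|}(1-p_j)\,y^2\sum_{\ell>j}s_\ell(p_{\ell-1}-p_\ell).
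\end{equation}
\end{lem}

Together they give an explicit rate, which we use for both Theorem \ref{thm:gap}
and Theorem \ref{thm:low}.

\begin{lem} \label{lem:rate}
Let $v(p)\defeq\EE_p[Y^2]=(1-p)v_0+p(v_1+\mu^2)$, let $f(p)\defeq p/\sqrt{v(p)}$
with $f(0)\defeq0$, and let $\tau\defeq\mu B/v(p_{L-1})$. Then
\begin{equation}
\CM\ge e^{-6\tau}\,\frac{\mu^2}{2}\,(1-p_0)\sum_{\ell=1}^L
\frac{\big(f(p_{\ell-1})-f(p_\ell)\big)^2}{p_{\ell-1}-p_\ell}. \label{eq:rate}
\end{equation}
For $L=1$, the same bound holds for $\CLM$.
\end{lem}

\begin{IEEEproof}
The function $v$ is affine and increasing, and
\begin{equation}
f'(p)=\frac{v(p)+v_0}{2v(p)^{3/2}} \label{eq:fprime}
\end{equation}
is positive and decreasing. Fix $0<c<e^{-3\tau}$, and set
\begin{equation}
b_\ell\defeq c\mu\,\frac{f(p_{\ell-1})-f(p_\ell)}{p_{\ell-1}-p_\ell},\qquad
R_\ell\defeq\frac{1-p_0}{2}\,b_\ell^2\,(p_{\ell-1}-p_\ell).
\end{equation}
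Since $f$ is concave, $0<b_1\le\dots\le b_L=c\mu/\sqrt{v(p_{L-1})}$. For a given
$j$, take $s_\ell=b_\ell/\sqrt{v(p_j)}$. These parameters are non-decreasing in
$\ell$, and $s_LB\le\tau$. By Lemma \ref{lem:taylor} and $\EE_{p_j}[Y]=\mu p_j$,
the left-hand side of \eqref{eq:treecond} is at most
\begin{equation}
\mu p_j^2+\frac{1+e^{3\tau}}{2}(1-p_j)\sqrt{v(p_j)}\sum_{\ell>j}b_\ell(p_{\ell-1}-p_\ell)
=\mu p_j^2+\frac{1+e^{3\tau}}{2}\,c\,\mu p_j(1-p_j),
\end{equation}
since the sum telescopes to $c\mu f(p_j)$. This is less than $\mu p_j$. We apply
Lemma \ref{lem:tree} and let $c\to e^{-3\tau}$.
\end{IEEEproof}

\subsection{Establishing the Lower Bound in \eqref{eq:gapLB}}

For the pair \eqref{eq:example}, $Y=0$ when $X=0$, and $Y=\mu\pm1$ with equal
probability when $X=1$. Thus $B=2$, $v(p)=p(1+\mu^2)$ and
$f(p)=\sqrt{p/(1+\mu^2)}$.

Fix $p_0,\gamma\in(0,1)$, and set $p_\ell=p_0\gamma^\ell$ for $\ell<L$, where $L$
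is the largest integer with $p_0\gamma^{L-1}\ge\mu\log(1/\mu)$. As $\mu\to0$, we
have $\tau\to0$ and $L/\log(1/\mu)\to1/\log(1/\gamma)$. Each of the first $L-1$
terms of the sum in \eqref{eq:rate} equals
$\frac{1-\sqrt\gamma}{(1+\sqrt\gamma)(1+\mu^2)}$. Hence
\begin{equation}
\liminf_{\mu\to0}\frac{\CM}{\mu^2\log(1/\mu)}\ge\frac{1-p_0}{2}\cdot
\frac{1-\sqrt\gamma}{(1+\sqrt\gamma)\log(1/\gamma)},
\end{equation}
and the right-hand side tends to $\frac18$ as $p_0\to0$ and $\gamma\to1$.

\subsection{Establishing the Upper Bounds in \eqref{eq:gapUB}}

Let $Q$ be any distribution on $\{0,1\}^k$, and let $\pi_i\defeq\PP[X_i=1]$.
Coordinates with $\pi_i=0$ play no role and are omitted from the sums below. Let
$S_i$ be the indicator of $y_i=\mu+1$, so that $\EE[S_i]=\pi_i/2$. Define
\begin{equation}
\Pt(\xv,\yv)\defeq Q(\xv)P_{\Yv}(\yv)\big(1+h(\xv,\yv)\big),\qquad
h(\xv,\yv)\defeq\sum_i\frac{2\mu}{\pi_i}(x_i-\pi_i)\Big(S_i-\frac{\pi_i}{2}\Big).
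\end{equation}
Each term of $h$ is at least $-2\mu$, so $h\ge-1$. Each term also has mean zero
in $\xv$ and in $\yv$, so $\Pt$ is a distribution with marginals $Q$ and
$P_{\Yv}$.

We next check the metric constraint in \eqref{eq:primal}. Relative to the
product distribution $QP_{\Yv}$, the mean of $\langle\Xv,\Yv\rangle$ increases by
$\mu\sum_i\pi_i(1-\pi_i)$ under $P$. Under $\Pt$, it increases by
\begin{equation}
\sum_{i,l}\frac{2\mu}{\pi_i}\Cov[X_i,X_l]\,\Cov[S_i,Y_l], \label{eq:cross}
\end{equation}
where the covariances are computed under $P$. For $l\ne i$ we have
$\Cov[S_i,Y_l]=\frac{\mu}{2}\Cov[X_i,X_l]$, so these terms are non-negative. For
$l=i$ we have $\Cov[S_i,Y_i]=\frac{\pi_i}{2}(1+\mu-\mu\pi_i)\ge\frac{\pi_i}{2}$.
Thus \eqref{eq:cross} is at least $\mu\sum_i\pi_i(1-\pi_i)$, and $\Pt$ is
feasible.

Using $\log(1+h)\le h$ and the Cauchy--Schwarz inequality, we obtain
\begin{equation}
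I_{\Pt}(\Xv;\Yv)\le\EE_{QP_{\Yv}}[h^2]
\le k\sum_i\frac{4\mu^2}{\pi_i^2}\cdot\pi_i\cdot\frac{\pi_i}{2}\le2k^2\mu^2.
\end{equation}
Dividing by $k$ gives the first bound in \eqref{eq:gapUB}.

The second bound follows because $\CSC\le2\CLM$ for any finite input alphabet.
In \eqref{eq:SC1}, let $\Pt_{XY|U=u}$ be the minimizer in \eqref{eq:primal} for
the input distribution $Q_{X|U=u}$; this gives $R_1\le\CLM$. In \eqref{eq:SC0},
take $\Pt=Q_{U|X}\Pt_{XY}$, where $\Pt_{XY}$ is the minimizer for $Q_X$; this
gives $R_0\le I_{\Pt}(U,X;Y)=I_{\Pt}(X;Y)\le\CLM$.

\section{Establishing Theorem \ref{thm:low}} \label{sec:low}

\subsection{Auxiliary Lemmas}

For a random vector $\Xv$ taking values in $\Cc$, with channel output $\Yv$,
define
\begin{equation}
A\defeq\EE\Big[\max_{\xv'\in\Cc}\langle\xv'-\Xv,\Yv\rangle\Big].
\end{equation}
The maximum is zero when decoding is correct, and is always at most $nB$. Hence
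$A\le nB\epsilon$ if $\Cc$ has maximal error probability $\epsilon$. On the other
hand, for any random variable $T$ jointly distributed with $(\Xv,\Yv)$, the
vector $\EE[\Xv|T]$ lies in the convex hull of $\Cc$, and so
\begin{equation}
A\ge\sum_{i=1}^n\EE\big[(\EE[X_i|T]-X_i)\,Y_i\big]. \label{eq:hull}
\end{equation}
The first lemma bounds the entropy of every distribution on a good code in terms
of its variance.

\begin{lem} \label{lem:local}
Suppose that $0<\mu\le v_0/(4B)$, and let $K\ge22B^2/v_0^2$. If $\Cc$ has maximal
error probability $\epsilon$, then every random vector $\Xv$ taking values in
$\Cc$ satisfies
\begin{equation}
H(\Xv)\le K\mu^2\sum_{i=1}^n\Var[X_i]+2n\sqrt{B\epsilon/\mu}. \label{eq:local}
\end{equation}
\end{lem}

\begin{IEEEproof}
Let $c\defeq v_0/(2B)$ and $t\defeq\mu/c\le\frac12$. Given $(\Xv,\Yv)$, generate
independent signs $Z_i\in\{-1,1\}$ with means
\begin{equation}
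(2X_i-1)t+\frac{c\,(Y_i-\mu X_i)}{v_{X_i}}.
\end{equation}
These means lie in $[-1,1]$ by \eqref{eq:normal}. For a single coordinate,
\begin{equation}
\PP[Z=z|X=x]=\frac{1+z(2x-1)t}{2},\qquad
\EE[Y|X=x,Z=z]=\mu x+\frac{zc}{1+z(2x-1)t}.
\end{equation}
Conditioning on $Z$ therefore reverses the mean gap: for both values of $z$,
\begin{equation}
\EE[Y|X=0,Z=z]-\EE[Y|X=1,Z=z]=-\mu+\frac{2ct}{1-t^2}\ge\mu.
\end{equation}
Since $Y_i$ is independent of $\Zv$ given $(X_i,Z_i)$, applying \eqref{eq:hull}
with $T=\Zv$ gives
\begin{equation}
nB\epsilon\ge A\ge\mu\sum_i\EE\big[\Var[X_i|\Zv]\big].
\end{equation}
Using $H_2(p)\le2\sqrt{p(1-p)}$ and the Cauchy--Schwarz inequality, we deduce
that $H(\Xv|\Zv)\le\sum_iH(X_i|\Zv)\le2n\sqrt{B\epsilon/\mu}$.

The channel from $\Xv$ to $\Zv$ is memoryless. Bounding relative entropy by
$\chi^2$-divergence, we thus have
\begin{equation}
I(\Xv;\Zv)\le\sum_iI(X_i;Z_i)\le\sum_i\frac{4t^2\,\Var[X_i]}{1-t^2}
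\le\frac{64B^2}{3v_0^2}\,\mu^2\sum_i\Var[X_i].
\end{equation}
Adding the bounds on $H(\Xv|\Zv)$ and $I(\Xv;\Zv)$ completes the proof.
\end{IEEEproof}

For the rest of this section we fix a low-rate sequence. After discarding
finitely many of its members, Lemma \ref{lem:local} applies to all of them with a
common $K$. For a fixed member and a reliable sequence of codes, the last term in
\eqref{eq:local} is $o(n)$. In particular,
\begin{equation}
\log M\le\tfrac14K\mu^2n+o(n). \label{eq:crude}
\end{equation}

The second lemma passes to Gaussian noise. Let $\Xv$ be uniform on $\Cc$, let
$\Nv$ be an independent standard Gaussian vector, and define
\begin{equation}
Y_i^{\mathrm G}\defeq\mu X_i+\sigma_{X_i}N_i,\qquad
\AG\defeq\EE\Big[\max_{\xv'\in\Cc}\langle\xv'-\Xv,\Yv^{\mathrm G}\rangle\Big].
\end{equation}

\begin{lem} \label{lem:gauss}
Each member of the low-rate sequence can be assigned a number $\alpha$, with
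$\alpha/\mu\to0$ along the sequence, such that every reliable sequence of codes
for that member satisfies $\limsup_{n\to\infty}\AG/n\le\alpha$.
\end{lem}

\begin{IEEEproof}
Condition on $\Xv=\xv$, and for $\beta>0$ let
\begin{equation}
F(\yv)\defeq\frac1\beta\log\sum_{\xv'\in\Cc}e^{\beta\langle\xv'-\xv,\yv\rangle}.
\end{equation}
This exceeds $\max_{\xv'}\langle\xv'-\xv,\yv\rangle$ by an amount between $0$ and
$(\log M)/\beta$. Moreover, $\partial^3F/\partial y_i^3$ is $\beta^2$ times the
third central moment of a Bernoulli variable, and so has magnitude at most
$\beta^2/4$.

We replace the $Y_i$ one at a time by $\mu x_i+\sqrt{v_{x_i}}N_i$, which has the
same mean and variance. By Taylor's theorem, each replacement changes $\EE[F]$ by
at most $\frac{\beta^2}{24}B^3(1+\EE[|N_i|^3])\le\beta^2B^3$. We then replace
$\sqrt{v_x}$ by $\sigma_x$. This increases the expected maximum by at most the
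expected maximum of $M$ centered Gaussian variables, each of variance at most
$n\varsigma^2$, where $\varsigma\defeq\max_x|\sigma_x-\sqrt{v_x}|$. Altogether,
\begin{equation}
\AG\le A+\frac{\log M}{\beta}+n\beta^2B^3+\varsigma\sqrt{2n\log M}.
\end{equation}
Taking $\beta=\mu^{2/3}$ and using $A=o(n)$ and \eqref{eq:crude}, we obtain the
lemma with $\alpha=(K/4+B^3)\mu^{4/3}+\varsigma\mu\sqrt{K/2}$.
\end{IEEEproof}

\subsection{Establishing the Limits in \eqref{eq:limits}}

\subsubsection{The Mismatched Capacity}

Consider a second low-rate sequence with the same parameters
$(\sigma_0,\sigma_1)$, and mark its quantities with primes. We claim that
\begin{equation}
\liminf\frac{\CM'}{\mu'^2}\ge\limsup\frac{\CM}{\mu^2}. \label{eq:universal}
\end{equation}
Taking the two sequences to be equal then shows that the limit exists, and it is
finite by \eqref{eq:crude}. Interchanging the two sequences shows that it depends
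only on $(\sigma_0,\sigma_1)$.

Fix $\eta>0$, a member of the first sequence, and a code $\Cc$ of length $n$ from
a reliable sequence for that member. We use $\Cc$ on the primed channel,
repeating each symbol $r\defeq\lceil(1+\eta)^2\mu^2/\mu'^2\rceil$ times. Let
$\overline Y_i$ be $r^{-1/2}$ times the sum of the outputs for the $i$-th symbol.
Applying \eqref{eq:block} with length $nr$ and parameter $s/\sqrt r$ gives
\begin{equation}
nr\,\CM'\ge\log M-\EE\bigg[\log\sum_{\xv'\in\Cc}
e^{s\langle\xv'-\Xv,\overline{\Yv}\rangle}\bigg]. \label{eq:repeat}
\end{equation}
Along the primed sequence, $r\mu'^2\to(1+\eta)^2\mu^2$. By the central limit
theorem for bounded triangular arrays, $\overline{\Yv}$ converges in distribution
given $\Xv$ to $\Yv^{\mathrm G}+\eta\mu\Xv$, and its second moments are bounded.
The logarithm in \eqref{eq:repeat} is a Lipschitz function of $\overline{\Yv}$,
so its expectation converges as well.

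Since $\Cc$ has constant weight,
$\langle\xv'-\xv,\xv\rangle=-\frac12d(\xv,\xv')$. With $s\defeq2K\mu/\eta$, the
limiting expectation is therefore at most
\begin{equation}
s\AG+\max_{\xv\in\Cc}\log\sum_{\xv'\in\Cc}e^{-K\mu^2d(\xv,\xv')}. \label{eq:twoterms}
\end{equation}
The uniform distribution on the codewords at distance $D$ from $\xv$ has
$\sum_i\Var[X_i]\le D$. By Lemma \ref{lem:local}, there are at most
$e^{K\mu^2D+o(n)}$ such codewords, uniformly in $\xv$ and $D$. Hence the second
term in \eqref{eq:twoterms} is $o(n)$. Letting $n\to\infty$, letting the rate of
the codes approach $\CM$, and using Lemma \ref{lem:gauss}, we obtain
\begin{equation}
\liminf\frac{\CM'}{\mu'^2}\ge\frac{1}{(1+\eta)^2}
\bigg(\frac{\CM}{\mu^2}-\frac{2K\alpha}{\eta\mu}\bigg).
\end{equation}
This holds for every member of the first sequence. Since $\alpha/\mu\to0$ and
$\eta$ is arbitrary, \eqref{eq:universal} follows.

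\subsubsection{The LM Rate}

Lemma \ref{lem:rate} with $L=1$ and $p_0=\sigma_0/(\sigma_0+\sigma_1)$ gives
$\liminf\CLM/\mu^2\ge\kLM$. For the reverse inequality, let $Q(1)=p$, and define
\begin{equation}
\Pt(x,y)\defeq Q(x)P_Y(y)\big(1+h(x,y)\big),\qquad
h(x,y)\defeq\frac{\mu\,(x-p)(y-\mu p)}{\Var[Y]}.
\end{equation}
We have $|h|\le\mu B/v_0\le\frac14$, the marginals of $\Pt$ are $Q$ and $P_Y$,
and $\EE_{\Pt}[XY]=\mu p=\EE_P[XY]$. Thus $\Pt$ is feasible in \eqref{eq:primal}.
A second-order expansion of $(1+h)\log(1+h)$ gives
\begin{equation}
\LM(Q)\le\frac{1}{1-\mu B/v_0}\cdot\frac{\mu^2p(1-p)}{2\Var[Y]}.
\end{equation}
Finally, $\Var[Y]\ge(1-p)v_0+pv_1\ge p(1-p)(\sqrt{v_0}+\sqrt{v_1})^2$ by the
Cauchy--Schwarz inequality. Hence $\limsup\CLM/\mu^2\le\kLM$.

\subsection{Establishing the Upper Bound in \eqref{eq:kappa}}

Fix a member of the low-rate sequence and a code from a reliable sequence for it.
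Let $\Xv$ be uniform on the code, and let $pn$ be the common weight, where we may
assume that $0<p<1$. With the same $\Nv$ as in $\Yv^{\mathrm G}$, define
\begin{equation}
\Gv_s\defeq s\Xv+\Nv,\qquad P_i\defeq\EE[X_i|\Gv_s],\qquad V_i\defeq P_i(1-P_i),
\qquad m(s)\defeq\frac1n\sum_i\EE[V_i].
\end{equation}
We also write $\sbar(u)\defeq(1-u)\sigma_0+u\sigma_1$, which is non-decreasing in
$u$.

The derivative of $P_i$ with respect to the $i$-th entry of $\Gv_s$ is $sV_i$.
Gaussian integration by parts given $\Xv$, followed by conditioning on $\Gv_s$,
therefore yields
\begin{equation}
\EE[(P_i-X_i)\sigma_{X_i}N_i]=s\,\EE[\sigma_{X_i}V_i]=s\,\EE[\sbar(P_i)V_i].
\end{equation}
In addition, $\EE[(P_i-X_i)X_i]=-\EE[V_i]$. The argument for \eqref{eq:hull}
applies equally to $\Yv^{\mathrm G}$, and with $T=\Gv_s$ it gives
\begin{equation}
\AG\ge\sum_i\EE\big[V_i\big(s\,\sbar(P_i)-\mu\big)\big]. \label{eq:stein}
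\end{equation}
Since $V_i=\sqrt{V_iP_i}\,\sqrt{1-P_i}$, the Cauchy--Schwarz inequality gives
$m(s)^2\le(1-p)\cdot\frac1n\sum_i\EE[V_iP_i]$. Setting $u(s)\defeq m(s)/(1-p)$,
we deduce from \eqref{eq:stein} that
\begin{equation}
\frac{\AG}{n}\ge m(s)\big(s\,\sbar(u(s))-\mu\big). \label{eq:key}
\end{equation}
We also have $u(s)\le p$, since $m(s)\le p(1-p)$ by concavity.

Fix $\eta>0$, and let $\zeta\defeq\AG/(n\eta\mu)$ and
$s_*\defeq(1+\eta)\mu/\sigma_0$. By \eqref{eq:key},
\begin{equation}
m(s)>\zeta\quad\Longrightarrow\quad s<\frac{(1+\eta)\mu}{\sbar(u(s))}.
\label{eq:alt}
\end{equation}
In particular, $m(s_*)\le\zeta$. Applying Lemma \ref{lem:local} to the
conditional law of $\Xv$ given each value of $\Gv_{s_*}$, and averaging, we obtain
\begin{equation}
H(\Xv|\Gv_{s_*})\le K\mu^2\zeta n+o(n). \label{eq:equiv}
\end{equation}

It remains to bound $I(\Xv;\Gv_{s_*})$. The I-MMSE relation \cite{GSV} states
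that $\frac{d}{ds}I(\Xv;\Gv_s)=n\,s\,m(s)$. Writing
$m(s)=(1-p)\int_0^p\boldsymbol{1}\{u<u(s)\}\,du$, we see from \eqref{eq:alt} that
\begin{equation}
m(s)\le\zeta+(1-p)\int_0^p\boldsymbol{1}\Big\{s<\frac{(1+\eta)\mu}{\sbar(u)}\Big\}\,du.
\end{equation}
Multiplying by $s$ and integrating over $[0,s_*]$ gives
\begin{align}
\frac1nI(\Xv;\Gv_{s_*})
&\le\frac{\zeta s_*^2}{2}+\frac{(1+\eta)^2\mu^2}{2}(1-p)\int_0^p\frac{du}{\sbar(u)^2}\\
&=\frac{\zeta s_*^2}{2}+\frac{(1+\eta)^2\mu^2}{2}\cdot\frac{p(1-p)}{\sigma_0\,\sbar(p)}.
\label{eq:info}
\end{align}
By the Cauchy--Schwarz inequality,
$\sbar(p)\ge p(1-p)(\sqrt{\sigma_0}+\sqrt{\sigma_1})^2$. We now use
$\log M=I(\Xv;\Gv_{s_*})+H(\Xv|\Gv_{s_*})$ together with \eqref{eq:equiv},
\eqref{eq:info} and Lemma \ref{lem:gauss}. Letting $n\to\infty$, we conclude that
\begin{equation}
\frac{\CM}{\mu^2}\le\frac{(1+\eta)^2}{2\sigma_0(\sqrt{\sigma_0}+\sqrt{\sigma_1})^2}
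+\frac{\alpha}{\eta\mu}\bigg(K+\frac{(1+\eta)^2}{2\sigma_0^2}\bigg).
\end{equation}
The last term vanishes along the low-rate sequence, and $\eta$ is arbitrary.

\subsection{Establishing the Lower Bound in \eqref{eq:kappa} and the Consequences}

Fix $p_0>\dots>p_L=0$ in Lemma \ref{lem:rate}. Along the low-rate sequence,
$\tau\to0$ and $f\to f_*$ pointwise. Since $f_*$ is continuously differentiable,
refining the partition of $[0,p_0]$ turns the sum in \eqref{eq:rate} into
$\int_0^{p_0}f_*'(u)^2\,du$. This proves the lower bound.

If $\sigma_0=\sigma_1$, both sides of \eqref{eq:kappa} equal
$1/(8\sigma_0^2)=\kLM$. Suppose instead that $\sigma_0<\sigma_1$, and write
$\nu(u)\defeq(1-u)\sigma_0^2+u\sigma_1^2$. As in \eqref{eq:fprime}, the derivative
$f_*'=(\nu+\sigma_0^2)/(2\nu^{3/2})$ is strictly decreasing. For
$p=\sigma_0/(\sigma_0+\sigma_1)$, the Cauchy--Schwarz inequality is therefore
strict in
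\begin{equation}
\kappa\ge\frac{1-p}{2}\int_0^pf_*'(u)^2\,du>\frac{1-p}{2}\cdot\frac{f_*(p)^2}{p}=\kLM.
\end{equation}
Finally, taking $p=\frac12$ and using $f_*'^2\ge1/(4\nu)$ gives
\begin{equation}
\kappa\ge\frac{1}{16(\sigma_1^2-\sigma_0^2)}\log\frac{\sigma_0^2+\sigma_1^2}{2\sigma_0^2}.
\end{equation}
Since $\kLM\le1/(2\sigma_1^2)$, this implies \eqref{eq:ratio}, which is trivial
when $\sigma_0=\sigma_1$.

\section{Establishing Theorem \ref{thm:GV}} \label{sec:GV}

\subsection{Establishing the Lower Bound in \eqref{eq:GV}}

Let $\Cc$ have minimum distance at least $\delta'n$, and let $J$ be the number of
positions with $Z_i=-\lambda$. For every codeword $\xv'\ne\Xv$,
\begin{equation}
\langle\xv'-\Xv,\Yv\rangle=-\sum_{i\,:\,x_i'\ne X_i}Z_i\le(1+\lambda)J-\delta'n.
\end{equation}
Take $s=\log2/(\delta'-\delta)$ in \eqref{eq:block}. Since $M\le2^n$, the sum
there is at most $1+e^{s((1+\lambda)J-\delta n)}$. The variable $(1+\lambda)J$
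has mean $\delta n$ and variance $O(n)$, so the expectation in \eqref{eq:block}
is $O(\sqrt n)$. Hence $\CM\ge\frac1n\log M-O(n^{-1/2})$, and
$\CM\ge R_2(\delta')$ follows.

\subsection{Establishing the Upper Bound in \eqref{eq:GV}}

We may assume that $Q$ has full support, since otherwise $\LM(Q)=0$. For
$\omega>0$, let $\phi(\omega)\defeq\exp(-\EE[\log(1+\omega e^{-sZ})])$. The
objective in \eqref{eq:dual} equals $\sum_xQ(x)\log\frac{\phi(\omega_x)}{Q(x)}$,
where $\omega_x\defeq\frac{Q(1-x)e^{a(1-x)}}{Q(x)e^{a(x)}}$. Since
$\omega_0\omega_1=1$, Jensen's inequality gives
\begin{equation}
\CLM\le\sup_{s\ge0,\ \omega\ge1}\log\big(\phi(\omega)+\phi(1/\omega)\big).
\label{eq:phisum}
\end{equation}
For every $\omega>0$ we have $\phi(\omega)\le1$. Using
$1+\omega e^{s\lambda}\ge\omega e^{s\lambda}$ and $\epsilon(1+\lambda)=\delta$,
we also have
\begin{equation}
\phi(\omega)\le\frac{e^{-s\delta}(1+e^s/\omega)^\epsilon}{1+\omega e^{-s}}.
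\label{eq:phi}
\end{equation}
Fix $s\ge0$ and $\omega\ge1$, and let $w\defeq s+\log\omega$.

Suppose first that $w\le\epsilon^{-1/2}$. Then
$(1+e^s\omega^{\pm1})^\epsilon\le2^\epsilon e^{\sqrt\epsilon}$. With
$\rho\defeq e^{-s}\le1$, we have
\begin{equation}
\frac{1}{1+\rho\omega}+\frac{1}{1+\rho/\omega}
=1+\frac{1-\rho^2}{1+\rho(\omega+1/\omega)+\rho^2}\le\frac{2}{1+\rho}.
\end{equation}
Since $s\delta+\log(1+e^{-s})\ge H_2(\delta)$, it follows from \eqref{eq:phi} that
$\phi(\omega)+\phi(1/\omega)\le2^{1+\epsilon}e^{\sqrt\epsilon-H_2(\delta)}$.

Suppose next that $w>\epsilon^{-1/2}$. We use
$1+\omega e^{-s}\ge(\omega e^{-s})^{\delta/4}$, $1+e^s/\omega\le2e^s$ and
$\epsilon\le\delta/2$ in \eqref{eq:phi}, which gives
$\phi(\omega)\le2e^{-\delta w/4}$. Hence
$\phi(\omega)+\phi(1/\omega)\le1+2e^{-\delta/(4\sqrt\epsilon)}$.

Substituting both cases into \eqref{eq:phisum} and letting $\epsilon\to0$
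establishes \eqref{eq:GV}. The last claim of the theorem follows by letting
$\delta\uparrow\delta'$.

\section{Conclusion and Discussion}

For binary-input channels, the converse reported in \cite{Bal} fails by an
unbounded factor, and neither a fixed product order nor two-layer superposition
coding repairs it. At low rates, the capacity depends on the channel and the
metric only through the mean gap and two variances. There the converse holds to
first order exactly when the variances agree.

We have not found a formula for $\CM$ at positive rates. Theorem \ref{thm:GV}
shows that even the simplest candidate, restricted to symmetric channels, would
settle the Gilbert--Varshamov problem. Two more specific questions also remain
open. The bounds in \eqref{eq:kappa} do not meet when $\sigma_0<\sigma_1$: as
$\sigma_0/\sigma_1\to0$, the lower bound on $\kappa/\kLM$ grows logarithmically
in $\sigma_1/\sigma_0$, while the upper bound grows linearly. Likewise, we do not
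know whether $\mu^2\log(1/\mu)$ is the true order of the capacity in
Theorem \ref{thm:gap}.

\appendices

\section{Derivation of the Multi-Layer Rate (Lemma \ref{lem:tree})}

Consider a rooted tree of depth $L$ in which each node at depth $\ell-1$ has
$M_\ell\defeq\lceil e^{nR_\ell}\rceil$ children. The root carries the all-zero
word of length $n$. The word of a node at depth $\ell$ is obtained from that of
its parent by changing each zero to a one independently with probability
$\theta_\ell$. The words at the leaves form the codebook.

Fix the transmitted leaf. We say that an error of type $j$ occurs if some leaf
whose last common ancestor with it has depth $j$ attains a metric at least as
high. It suffices to show that each of the $L$ types has vanishing probability,
averaged over the codebook.

Fix $j$ and the associated parameters $s_\ell$. Let $\uv$ be the word of the
ancestor at depth $j$, and let $\Ic\defeq\{i:u_i=0\}$. All leaves below this
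ancestor equal one outside $\Ic$. Given $\uv$, the subtrees of its other children
are independent of $(\Xv,\Yv)$. We condition on $(\uv,\xv,\yv)$, and define
\begin{equation}
\Psi_\ell(\wv)\defeq\sum_{i\in\Ic}\big(w_iy_i+(1-w_i)\Lambda_\ell(y_i)\big),\qquad
c_\ell\defeq\sum_{m>\ell}\frac{\log M_m}{s_m}.
\end{equation}
For a node in one of these subtrees, let $T$ be the maximum of
$\sum_{i\in\Ic}x_i'y_i$ over the leaves $\xv'$ below it. We claim that if the
node has depth $\ell>j$ and word $\wv$, then
\begin{equation}
\EE\big[e^{s_\ell T}\,\big|\,\wv\big]\le e^{s_\ell(\Psi_\ell(\wv)+c_\ell)}.
\label{eq:induct}
\end{equation}
This holds with equality for $\ell=L$. Suppose that it holds at depth $\ell$, and
consider a node at depth $\ell-1$ with word $\wv$. By \eqref{eq:Lambda}, the word
$\wv'$ of each child satisfies
$\EE[e^{s_\ell\Psi_\ell(\wv')}|\wv]=e^{s_\ell\Psi_{\ell-1}(\wv)}$. Bounding the
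maximum over the $M_\ell$ children by a sum, we obtain
\begin{equation}
\EE\big[e^{s_\ell T}\,\big|\,\wv\big]\le e^{s_\ell(\Psi_{\ell-1}(\wv)+c_{\ell-1})}.
\label{eq:step}
\end{equation}
If $\ell-1>j$, then $s_{\ell-1}\le s_\ell$, and Jensen's inequality yields
\eqref{eq:induct} at depth $\ell-1$.

The argument for \eqref{eq:step} also applies to the ancestor at depth $j$, with
the child leading to the transmitted leaf removed. By Markov's inequality, the
conditional probability of an error of type $j$ is at most
\begin{equation}
\exp\bigg(s_{j+1}\Big(c_j+\sum_{i\in\Ic}\big(\Lambda_j(y_i)-x_iy_i\big)\Big)\bigg).
\label{eq:markov}
\end{equation}
The triples $(u_i,X_i,Y_i)$ are independent and identically distributed. By
\eqref{eq:theta}, $\PP[u_i=0]=\frac{1-p_0}{1-p_j}$ and $\PP[X_i=1|u_i=0]=p_j$.
Hence, after division by $ns_{j+1}$, the exponent in \eqref{eq:markov} converges
in probability to
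\begin{equation}
\sum_{\ell>j}\frac{R_\ell}{s_\ell}
+\frac{1-p_0}{1-p_j}\big(\EE_{p_j}[\Lambda_j(Y)]-\mu p_j\big),
\end{equation}
which is negative by \eqref{eq:treecond}. This proves achievability.

For $L=1$, condition \eqref{eq:treecond} reads
$R_1<s_1\mu p_0-\EE_{p_0}[\log(1-p_0+p_0e^{s_1Y})]$. The right-hand side is a
value of the objective in \eqref{eq:dual}, so $R_1\le\CLM$.

\section{Proof of Lemma \ref{lem:taylor}}

Fix $y$, and let $g_\ell\defeq y-\Lambda_\ell(y)$, so that $g_L=y$. By
\eqref{eq:Lambda}, each $\Lambda_\ell(y)$ lies between $0$ and $y$. Thus
$|g_\ell|\le|y|$, and $g_\ell$ has the sign of $y$. We first show that
\begin{equation}
|g_\ell|\le(1-p_\ell)\,|y|\,e^{s_L|y|}. \label{eq:gbound}
\end{equation}
For $y\ge0$, Jensen's inequality in \eqref{eq:Lambda} gives
$g_{\ell-1}\le(1-\theta_\ell)g_\ell$, and hence $g_\ell\le(1-p_\ell)y$ by
\eqref{eq:theta}. For $y<0$, the power mean inequality and $s_\ell\le s_L$ give
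$e^{s_L|g_{\ell-1}|}\le\theta_\ell+(1-\theta_\ell)e^{s_L|g_\ell|}$. Iterating, we
obtain
\begin{equation}
s_L|g_\ell|\le e^{s_L|g_\ell|}-1\le(1-p_\ell)\big(e^{s_L|y|}-1\big)
\le(1-p_\ell)\,s_L|y|\,e^{s_L|y|},
\end{equation}
which proves \eqref{eq:gbound}.

The second derivative of $z\mapsto\log(1-\theta+\theta e^z)$ is at most
$\theta(1-\theta)e^{|z|}$. Since \eqref{eq:Lambda} can be written as
$g_{\ell-1}=g_\ell-\frac{1}{s_\ell}\log(1-\theta_\ell+\theta_\ell e^{s_\ell g_\ell})$,
Taylor's theorem gives
\begin{equation}
g_{\ell-1}\ge(1-\theta_\ell)g_\ell
-\tfrac12s_\ell\theta_\ell(1-\theta_\ell)\,g_\ell^2\,e^{s_L|y|}.
\end{equation}
Dividing by $1-p_{\ell-1}$ and using \eqref{eq:theta} and \eqref{eq:gbound}, we
obtain
\begin{equation}
\frac{g_{\ell-1}}{1-p_{\ell-1}}\ge\frac{g_\ell}{1-p_\ell}
-\tfrac12s_\ell(p_{\ell-1}-p_\ell)\,y^2e^{3s_L|y|}.
\end{equation}
Summing over $\ell=j+1,\dots,L$ and substituting into $\Lambda_j(y)=y-g_j$
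completes the proof.

\begin{thebibliography}{99}

\bibitem{Hui} J.~Y.~N. Hui, ``Fundamental issues of multiple accessing,'' Ph.D.
dissertation, MIT, 1983.

\bibitem{CK} I.~Csisz\'ar and J.~K\"orner, ``Graph decomposition: A new key to
coding theorems,'' \emph{IEEE Trans. Inf. Theory}, vol.~27, no.~1, pp.~5--12, 1981.

\bibitem{CN} I.~Csisz\'ar and P.~Narayan, ``Channel capacity for a given decoding
metric,'' \emph{IEEE Trans. Inf. Theory}, vol.~41, no.~1, pp.~35--43, 1995.

\bibitem{Merhav} N.~Merhav, G.~Kaplan, A.~Lapidoth, and S.~Shamai, ``On
information rates for mismatched decoders,'' \emph{IEEE Trans. Inf. Theory},
vol.~40, no.~6, pp.~1953--1967, 1994.

\bibitem{Survey} J.~Scarlett, A.~Guill\'en i F\`abregas, A.~Somekh-Baruch, and
A.~Martinez, ``Information-theoretic foundations of mismatched decoding,''
\emph{Found. Trends Commun. Inf. Theory}, vol.~17, no.~2--3, 2020.

\bibitem{Bal} V.~B. Balakirsky, ``A converse coding theorem for mismatched
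decoding at the output of binary-input memoryless channels,'' \emph{IEEE Trans.
Inf. Theory}, vol.~41, no.~6, pp.~1889--1902, 1995.

\bibitem{CE} J.~Scarlett, A.~Somekh-Baruch, A.~Martinez, and A.~Guill\'en i
F\`abregas, ``A counter-example to the mismatched decoding converse for
binary-input discrete memoryless channels,'' \emph{IEEE Trans. Inf. Theory},
vol.~61, no.~10, 2015. Extended version: arXiv:1508.02374.

\bibitem{Diag} J.~Scarlett, ``Diagnosing the refuted mismatched decoding converse
for binary-input channels,'' arXiv:2609.28109, 2026.

\bibitem{SMG} J.~Scarlett, A.~Martinez, and A.~Guill\'en i F\`abregas,
``Multiuser random coding techniques for mismatched decoding,'' \emph{IEEE Trans.
Inf. Theory}, vol.~62, no.~7, 2016.

\bibitem{SB15} A.~Somekh-Baruch, ``On achievable rates and error exponents for
channels with mismatched decoding,'' \emph{IEEE Trans. Inf. Theory}, vol.~61,
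no.~2, 2015.

\bibitem{LapMAC} A.~Lapidoth, ``Mismatched decoding and the multiple-access
channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~42, no.~5, pp.~1439--1452, 1996.

\bibitem{MG} F.~Molina and A.~Guill\'en i F\`abregas, ``Mismatch capacity under
stochastic decoding,'' arXiv:2604.17964, 2026.

\bibitem{KG} E.~Asadi Kangarshahi and A.~Guill\'en i F\`abregas, ``A
single-letter upper bound to the mismatch capacity,'' arXiv:2004.01785, 2020.

\bibitem{SB22a} A.~Somekh-Baruch, ``A single-letter upper bound on the mismatch
capacity via multicast transmission,'' arXiv:2007.14322, 2020.

\bibitem{SB22b} A.~Somekh-Baruch, ``Upper bounds on the mismatched reliability
function and capacity using a genie receiver,'' arXiv:2203.08524, 2022.

\bibitem{GLT} A.~Ganti, A.~Lapidoth, and \.I.~E. Telatar, ``Mismatched decoding
revisited: General alphabets, channels with memory, and the wide-band limit,''
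\emph{IEEE Trans. Inf. Theory}, vol.~46, no.~7, 2000.

\bibitem{LapNN} A.~Lapidoth, ``Nearest neighbor decoding for additive
non-Gaussian noise channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~42, no.~5,
1996.

\bibitem{AG} O.~Alrabiah and V.~Guruswami, ``Binary code rate bounds via
classical--quantum channels,'' arXiv:2608.09347, 2026.

\bibitem{MRRW} R.~J. McEliece, E.~R. Rodemich, H.~Rumsey, and L.~R. Welch, ``New
upper bounds on the rate of a code via the Delsarte--MacWilliams inequalities,''
\emph{IEEE Trans. Inf. Theory}, vol.~23, no.~2, pp.~157--166, 1977.

\bibitem{DG} B.~Derrida and E.~Gardner, ``Solution of the generalised random
energy model,'' \emph{J. Phys. C}, vol.~19, pp.~2253--2274, 1986.

\bibitem{Chat} S.~Chatterjee, ``A generalization of the Lindeberg principle,''
\emph{Ann. Probab.}, vol.~34, no.~6, pp.~2061--2076, 2006.

\bibitem{KM} S.~B. Korada and A.~Montanari, ``Applications of the Lindeberg
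principle in communications and statistical learning,'' \emph{IEEE Trans. Inf.
Theory}, vol.~57, no.~4, 2011.

\bibitem{GSV} D.~Guo, S.~Shamai, and S.~Verd\'u, ``Mutual information and minimum
mean-square error in Gaussian channels,'' \emph{IEEE Trans. Inf. Theory},
vol.~51, no.~4, pp.~1261--1282, 2005.

\end{thebibliography}

\end{document}
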